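\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\FS}{\mathrm{FS}_G^{\mathrm{op}}}
\newcommand{\OS}{\mathrm{OS}_G^{\mathrm{op}}}
\newcommand{\fa}{\mathfrak{a}}
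\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}

\title[Regularity of representations of categories]{Castelnuovo--Mumford regularity of representations of categories with genetic functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li proved that finitely generated torsion representations of a category with a genetic functor have finite regularity. We show that the torsion hypothesis cannot be dropped in general, even for locally Noetherian categories, and give a combinatorial criterion under which it can. The criterion holds for all seven families of categories in Li's paper. For $\OI_G$-modules generated in degrees $\leqslant g$ and related in degrees $\leqslant r$, where $g<r$, the largest possible regularity is exactly $2^g(r-g+1)-2$. For $\VI$ and $\FS$ we prove that regularity is bounded in terms of $g$ and $r$ alone over every commutative ring, including the defining characteristic of $\VI$.
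\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k$ be a nonzero commutative ring. For a representation $V$ of a category with objects $0,1,2,\ldots$, let $\hd_s(V)$ be the top degree of its $s$-th homology, and put
\[
\gd(V)=\hd_0(V),\qquad \reg(V)=\sup_{s\geqslant0}\,(\hd_s(V)-s).
\]
Church and Ellenberg \cite{CE} proved that $\hd_s(V)\leqslant\gd(V)+\hd_1(V)+s-1$ for $\FI$-modules and $s\geqslant1$. Li \cite[Theorem 1.5]{Li} considered arbitrary categories with a \emph{genetic functor}. This is a self-embedding whose shift functor takes the representable module generated in degree $m$ to a finitely generated projective module generated in degrees $\leqslant m$. He showed that the regularity of a finitely generated \emph{torsion} module is at most its top degree. His examples, whose genetic functors come from \cite{GLk}, are
\begin{equation}\label{list}
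\FI_G,\quad\OI_G,\quad\VI,\quad\FI_d,\quad\OI_d,\quad\FS,\quad\OS,
\end{equation}
where $G$ is a finite group and $\VI$ is taken over a finite field $\F_q$ of characteristic $p$.

Beyond torsion modules, the following is known. Gan and Li proved finiteness of regularity for finitely generated modules over $\OI_G$ \cite{GLi} and over $\FI_d$ and $\OI_d$ \cite{GLa}. For $\OI$ they obtained
\begin{equation}\label{old}
\reg(V)\leqslant2^{2^{\gd(V)}}\max\{\gd(V),\hd_1(V)\}
\end{equation}
and left open whether this can be improved substantially \cite{GLo}. For $\VI$ with $q$ invertible in $k$, Nagpal \cite{N} proved finiteness, and Gan and Li \cite{GLv} proved the Church--Ellenberg bound. Both use Nagpal's shift theorem, which fails in characteristic $p$. To our knowledge even finiteness was unknown for $\VI$ in characteristic $p$, and for $\FS$ and $\OS$.

\subsection{General results}
We work with \emph{word categories} (Definition \ref{word}), whose morphisms are words composed by substitution. Each of them has a genetic functor. Such a category has \emph{bounded rigidity} if, roughly speaking, all but boundedly many letters of a morphism with a given source can be deleted (Definition \ref{rigid}).

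\begin{theorem}\label{A}
Let $k$ be Noetherian and let $\C$ be a word category of bounded rigidity. Then every finitely generated $\C$-module has finite regularity.
\end{theorem}

One would like to assume only a genetic functor and the locally Noetherian property. That statement is false.

\begin{theorem}\label{B}
There is a word category, locally Noetherian over every Noetherian ring, with a cyclic module $V$ such that $\hd_s(V)=2s$ for all $s\geqslant0$.
\end{theorem}

\subsection{Application in representation stability theory}
First we remove the torsion hypothesis for the whole list.

\begin{theorem}\label{C}
Let $k$ be Noetherian. Every finitely generated module over any of the categories \eqref{list} has finite regularity.
\end{theorem}

Next we ask for a bound in terms of $\gd$ and $\hd_1$ alone. In the following two theorems $k$ need not be Noetherian and $V$ need not be finitely generated. The first replaces \eqref{old} by the optimal bound.

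\begin{theorem}\label{D}
Let $0\leqslant g<r$. If $V$ is an $\OI_G$-module with $\gd(V)\leqslant g$ and $\hd_1(V)\leqslant r$, then
\[
\reg(V)\leqslant2^g(r-g+1)-2.
\]
For all $k$, $G$, $g$ and $r$, equality holds for some finitely generated $V$.
\end{theorem}

\begin{theorem}\label{E}
Let $\D$ be $\VI$ or $\FS$. There is an integer-valued function $f_\D$, independent of $k$, such that every $\D$-module $V$ with $\gd(V)\leqslant g$ and $\hd_1(V)\leqslant r$ satisfies $\reg(V)\leqslant f_\D(g,r)$.
\end{theorem}

\begin{remark}
No such function exists for $\FI_d$ or $\OI_d$ with $d\geqslant2$ (Proposition \ref{nobound}). For $\FI_G$ one is given by \cite{CE}, after restriction to $\FI$. So the existence of such a function is now decided for every category in \eqref{list} except $\OS$, where we prove only Theorem \ref{C}. Our proof of Theorem \ref{E} gives no formula for $f_\D$.
\end{remark}

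\begin{remark}
Encoding morphisms by words, passing to ordered subcategories, and applying Higman's lemma to initial modules are ideas of Sam and Snowden \cite{SS}; see also \cite{PS}. Our Koszul complex extends that of $\FI$ \cite{CE,GLr}, and is modeled on the broken circuit complex of a supersolvable lattice \cite{BZ}. The closest precedent for Section 3 is Tosteson's use of Gr\"obner methods and regular languages to prove exactness of iterated Koszul complexes \cite{T}. The gradings in Section 6 are in the spirit of the work of Powell \cite{P} and Djament \cite{Dj} on generic representations.
\end{remark}

\subsection{Organization}
Section 2 introduces word categories and a complex computing their homology. Theorems \ref{A} and \ref{B} are proved in Section 3, and Theorem \ref{C} in Section 4. Sections 5 and 6 are independent of each other and prove Theorems \ref{D} and \ref{E}.

\section{Preliminaries}

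\subsection{Homological degrees}
Our categories have objects $0,1,2,\ldots$, finite morphism sets, invertible endomorphisms, and no morphisms $m\to n$ for $m>n$. A module is a functor to $k$-modules, and $P_m=k\C(m,-)$. Let $H_0(V)_n$ be the quotient of $V_n$ by the images of all $V_m$ with $m<n$. The left derived functors $H_s$ of $H_0$ are the homologies of \cite{Li}, and $\hd_s(V)=\sup\{n\mid H_s(V)_n\neq0\}$.

We often use, without comment, that an exact sequence $0\to U\to V\to W\to0$ gives
\begin{gather*}
\reg V\leqslant\max\{\reg U,\reg W\},\qquad\reg U\leqslant\max\{\reg V,\reg W+1\},\\
\reg W\leqslant\max\{\reg V,\reg U-1\}.
\end{gather*}
The long exact sequence has two more consequences. A module with a left resolution by modules of regularity $\leqslant\rho$ has regularity $\leqslant\rho$. If $\gd V\leqslant g$ and $\hd_1V\leqslant r$, then $V=F/N$, where $F$ is a direct sum of modules $P_m$ with $m\leqslant g$ and $\gd N\leqslant\max\{g,r\}$.

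\subsection{Word categories}
Let $E_0,E_1,\ldots$ be finite sets not containing the symbol $*$. A \emph{word of type $(m,n)$} is a sequence $w=w_1\cdots w_n$ with exactly $m$ stars, in which an entry preceded by exactly $j$ stars lies in $\{*\}\cup E_j$. We write $w_T$ for the subword on a set $T$ of positions, and $w_{<i}$ for $w_1\cdots w_{i-1}$.

\begin{definition}\label{word}
A category $\C$ is a \emph{word category} if $\C(m,n)$ is the set of words of type $(m,n)$, the identity of $n$ is $*^n$, and there are elements $e[f]\in E_m$, for $e\in E_n$ and $f\in\C(m,n)$, such that
\[
(g*)\circ(fa)=(g\circ f)a,\qquad(ge)\circ f=(g\circ f)\,e[f]
\]
for all $g\in\C(n,l)$ and $a\in\{*\}\cup E_m$. Juxtaposition denotes concatenation.
\end{definition}

The category axioms give $e[*^n]=e$ and $e[g\circ f]=e[g][f]$. The word $f$ is the subword of $g\circ f$ on the star positions of $g$, so every morphism is a monomorphism. The functor $g\mapsto g*$ is genetic: sorting words by their last entry shows that the shift of $P_m$ is $P_{m-1}\oplus P_m^{\oplus E_m}$, where $P_{-1}=0$.

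\begin{definition}\label{rigid}
For a word $w$ and a position $i$, let
\[
A_i(w)=\{e\in E_{i-1}\mid e[w_{<i}]=w_i\}.
\]
The position is \emph{rigid} if $A_i(w)=\emptyset$; star positions are always rigid. The category has \emph{bounded rigidity} if for each $m$ the number of rigid positions in a word with $m$ stars is at most some $\beta_m$.
\end{definition}

\subsection{A Koszul complex}
For $z\in\prod_{i=1}^n(\{*\}\cup E_{i-1})$ let $T(z)=\{i\mid z_i=*\}$. Define $g_z\in\C(|T(z)|,n)$ recursively: its $i$-th entry is $*$ if $z_i=*$, and is $z_i[(g_z)_{<i}]$ otherwise.

\begin{lemma}\label{factor}
A word $w$ of length $n$ factors through $g_z$ if and only if $z_i\in A_i(w)$ for all $i\notin T(z)$. In that case $w=g_z\circ w_{T(z)}$.
\end{lemma}

\begin{proof}
Write $w=w'a$ and $z=z'b$, and use induction on $n$. If $b=*$, then $g_z=g_{z'}*$, and $w$ factors through $g_z$ exactly when $w'$ factors through $g_{z'}$. Otherwise $g_z\circ f=(g_{z'}\circ f)\,b[g_{z'}\circ f]$, so the additional condition is $a=b[w']$.
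\end{proof}

For $i\notin T(z)$ let $z^i$ be obtained by replacing $z_i$ with $*$. By the lemma, $g_z=g_{z^i}\circ h_{z,i}$ for a unique $h_{z,i}$. For a module $V$ put
\[
K_s(V)_n=\bigoplus_{|T(z)|=n-s}V_{n-s}.
\]
On the summand $z$, the differential is the alternating sum over $i\notin T(z)$ of the maps $V(h_{z,i})$ to the summands $z^i$. Its square is zero because the $g_z$ are monomorphisms.

Let $W$ be a $k$-module. Sending a basis element $f$ in the summand $z$ to $w=g_z\circ f$, Lemma \ref{factor} gives
\begin{equation}\label{split}
K(P_m\otimes W)_n=\bigoplus_{w\in\C(m,n)}W\otimes\bigotimes_{i=1}^n\,[\,kA_i(w)\to k\,].
\end{equation}
Each bracket lies in degrees $1$ and $0$ and sends every basis element to $1$.

\begin{proposition}\label{koszul}
The complex $K(V)$ computes $H_*(V)$.
\end{proposition}

\begin{proof}
The functor $K$ is exact and commutes with direct sums. If $w$ is not an identity and $i$ is its first nonstar position, then $A_i(w)=\{w_i\}$. So the summand $w$ of \eqref{split} is contractible, and $K(P_m)$ has no higher homology. We also see that $w$ factors through a morphism $n-1\to n$. These morphisms are the $g_z$ with $|T(z)|=n-1$, so $H_0(K(V))=H_0(V)$. Comparing with a projective resolution finishes the proof.
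\end{proof}

Thus homology commutes with filtered colimits and with restriction of scalars, and a module vanishing in degrees $>t$ has regularity $\leqslant t$.

\subsection{Initial modules}
Totally order each $\{*\}\cup E_j$, and order $\C(m,n)$ lexicographically. Then $f<f'$ implies $g\circ f<g\circ f'$, since the part of $g\circ f$ preceding the $j$-th star position of $g$ depends only on $g$ and $f_{<j}$.

For a submodule $N\subseteq P_m\otimes W$, let $N(w)\subseteq W$ consist of the coefficients of $w$ in the elements of $N$ supported on words $\leqslant w$. Then $N(f)\subseteq N(g\circ f)$, so $\ini(N)=\bigoplus_w w\otimes N(w)$ is a submodule. The complex $K(\ini N)_n$ is the direct sum over $w$ of the subcomplexes
\begin{equation}\label{mono}
\bigoplus_T\,N(w_T)\otimes\bigotimes_{i\notin T}kA_i(w)
\end{equation}
of \eqref{split}. Here $T$ contains the rigid positions of $w$ and contributes in degree $n-|T|$.

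\begin{lemma}\label{initial}
One has $\hd_s(N)\leqslant\hd_s(\ini N)$ for all $s$.
\end{lemma}

\begin{proof}
Filter \eqref{split} by the sums over $w'\leqslant w$. Since composition with $g_z$ preserves the order, the induced finite filtration of $K(N)_n$ has quotients \eqref{mono}.
\end{proof}

A partial order is a \emph{well partial order} if every infinite sequence has an infinite weakly increasing subsequence. Higman's lemma \cite{H} says that finite sequences in a well partial order are again well partially ordered, where $u\preceq v$ if some subsequence of $v$ dominates $u$ termwise.

\begin{lemma}\label{basis}
Let $x\mapsto N(x)$ be an order-preserving map from a well partial order to the ideals of a Noetherian ring. There is a finite set $X$ such that $N(y)=\sum_{x\in X,\,x\preceq y}N(x)$ for all $y$.
\end{lemma}

\begin{proof}
Otherwise choose $x_1,x_2,\ldots$ such that $N(x_i)$ is not contained in the sum of the $N(x_j)$ with $j<i$ and $x_j\preceq x_i$. A weakly increasing subsequence gives a strictly increasing chain of ideals.
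\end{proof}

\section{Finiteness of regularity}

\subsection{A vanishing lemma}
Let $A_1,\ldots,A_n$ be finite sets and $R=\{i\mid A_i=\emptyset\}$. Let $M(T)\subseteq W$, for $R\subseteq T\subseteq[n]$, be submodules increasing with $T$. As in \eqref{mono}, form the complex
\[
K=\bigoplus_TM(T)\otimes\bigotimes_{i\notin T}kA_i.
\]

\begin{lemma}\label{automaton}
Suppose given a set $\Sigma$ of states, a function $\hgt:\Sigma\to\{0,\ldots,h\}$, a state $\sigma_0$, and maps $\delta_1,\ldots,\delta_n:\Sigma\to\Sigma$ such that $\delta_i\sigma=\sigma$ or $\hgt(\delta_i\sigma)>\hgt(\sigma)$ for all $i,\sigma$. Suppose that $M(T)$ depends only on the state obtained from $\sigma_0$ by applying the $\delta_i$, $i\in T$, in increasing order of $i$. Then
\[
H_s(K)=0\quad\text{for}\quad n-s>|R|+h-\hgt(\sigma_0).
\]
\end{lemma}

\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. Let $K''$ be the complex on the positions $2,\ldots,n$ given by $T\mapsto M(T\cup\{1\})$, with initial state $\delta_1\sigma_0$. If $A_1=\emptyset$, then $K=K''$, and both $n$ and $|R|$ have dropped by one.

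Otherwise let $K'$ be given by $T\mapsto M(T)$, with initial state $\sigma_0$. There is an exact sequence
\[
0\to K''\to K\to kA_1\otimes K'[1]\to0,
\]
and $H_{s-1}(K')=0$ by induction. If $\delta_1\sigma_0\neq\sigma_0$, the height has increased, so $H_s(K'')=0$ as well. If $\delta_1\sigma_0=\sigma_0$, then $K=[kA_1\to k]\otimes K'$, which is homotopy equivalent to a direct sum of copies of $K'[1]$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
A finitely generated module has a finite filtration with quotients of the form $P_m/N$. By Lemma \ref{initial} it suffices to bound $\reg(\ini N)$.

A \emph{marked word} is a word with $m$ stars together with a set of at most $\beta_m$ marked positions, including all rigid ones. Suppose $T$ contains the marked positions of a marked word $w$. Lemma \ref{factor} gives $w=g\circ w_T$ for some $g$ with star positions $T$, so $N(w_T)\subseteq N(w)$. If $i\in T$ and $e\in A_i(w)$, then
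\[
w_i=e[w_{<i}]=e[g_{<i}][w_{T\cap[i-1]}].
\]
So this position is not rigid in $w_T$ either, and $w_T$ is again a marked word.

Write $x\preceq y$ if $x$ is obtained from $y$ by deleting unmarked entries. Equivalently, $x$ and $y$ have equally many marks, and $x$ is a subword of $y$ over the finite alphabet of marked and unmarked symbols. By Higman's lemma this is a well partial order. Choose a finite set $X$ as in Lemma \ref{basis}, and let $h$ be the sum of the lengths of its members.

Fix $w$ and mark exactly its set $R$ of rigid positions. Let $X'\subseteq X$ consist of the words with $|R|$ marks. For $T\supseteq R$, the ideal $N(w_T)$ is determined by which members of $X'$ are subwords of $w_T$.

Take as states the tuples $(\ell_x)_{x\in X'}$, with $\ell_x$ between $0$ and the length of $x$, and with height $\sum\ell_x$. Start at the zero tuple. Let $\delta_i$ increase $\ell_x$ by one whenever the $(\ell_x+1)$-st entry of $x$ equals $w_i$, marks included. After reading $T$, the number $\ell_x$ is the length of the longest prefix of $x$ that is a subword of $w_T$. Thus Lemma \ref{automaton} applies to \eqref{mono}, and $\reg(\ini N)\leqslant\beta_m+h$. \qed

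\subsection{Proof of Theorem \ref{B}}
Let a morphism $m\to n$ be a partially defined, weakly increasing surjection $\varphi$ from $\{0,\ldots,n\}$ onto $\{0,\ldots,m\}$ with $\varphi(0)=0$. Composition is opposite to that of partial maps. For $1\leqslant i\leqslant n$ write $c$ if $\varphi(i)$ is undefined, $*$ if it is a new value, and $x$ otherwise. This gives a word category with all $E_j=\{c,x\}$. Here $c[f]=c$, while $x[f]=c$ if $f$ ends in $c$ and $x[f]=x$ otherwise.

Cut a word with $m$ stars into blocks $c^ix$ and $c^i*$, followed by a final block $c^i$. Composition on the left can insert $c$ anywhere, and $x$ at the start of any block. It can therefore lengthen any block and insert new blocks $c^ix$. Order the blocks of each of the three kinds by length. Higman's lemma shows that the relation $f\preceq g\circ f$ is a well partial order on words with $m$ stars. If $k$ is Noetherian, Lemmas \ref{basis} and \ref{initial} give $\gd N<\infty$ for every $N\subseteq P_m$. So the category is locally Noetherian.

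Let $V$ be the quotient of $P_0$ by the span of the words containing $c$. By \eqref{split}, $K(V)_n$ is the direct sum over $w\in\{c,x\}^n$ of
\[
\bigotimes_{w_i=c}kA_i(w)[1]\ \otimes\ \bigotimes_{w_i=x}[\,kA_i(w)\to k\,].
\]
If $w_i=c$, then $A_i(w)\neq\emptyset$. If $w_i=x$, then $A_i(w)$ is empty when $w_{i-1}=c$, and is $\{x\}$ otherwise. So this summand has nonzero homology exactly when every $x$ directly follows a $c$, and the homological degree is then the number $s$ of letters $c$. The longest such word is $(cx)^s$. Hence $\hd_s(V)=2s$. \qed

\section{Applications in representation stability theory}

\subsection{Word subcategories}
Suppose that $\C\subseteq\D$ have the same objects, that $\C$ is a word category, and that each morphism of $\D$ is uniquely $g\circ\sigma$ with $g$ in $\C$ and $\sigma$ an automorphism. Then representable $\D$-modules restrict to finite sums of representable $\C$-modules, and restriction commutes with $H_0$. It therefore preserves finite generation and all homologies. Each category in \eqref{list} has such a subcategory.

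\begin{enumerate}
\item A morphism of $\FI_d$ is an injection with a $d$-coloring of the complement of its image. For $\FI_d$ and $\OI_d$ take $\C=\OI_d$, with $E_j=[d]$ and $e[f]=e$. A morphism of $\FI_G$ is an injection with a $G$-labeling of its source. For $\FI_G$ and $\OI_G$ take $\C=\OI=\OI_1$.

\item A morphism $m\to n$ of $\VI$ is an $n\times m$ matrix of rank $m$. Let $\C$ consist of the matrices in reduced column echelon form. Write $*$ for a pivot row. Any other row preceded by $j$ pivots is an element of $E_j=\F_q^j$, and $e[f]$ is the matrix product $ef$.

\item A morphism $m\to n$ of $\FS$ is a surjection $f:[n]\to[m]$ together with a map $c:[n]\to G$. It lies in $\OS$ if the minima of the fibers of $f$ are in increasing order. For both categories, adjoin an isolated object $0$, and let $\C$ consist of the morphisms of $\OS$ with $c=1$ at these minima. Write $*$ at the minima and $(f(i),c(i))$ at any other position $i$. Then $E_j=[j]\times G$ and $(i,\gamma)[f,c]=(f(i),c(i)\gamma)$.
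\end{enumerate}

\begin{proof}[Proof of Theorem \ref{C}]
In all three cases only the stars are rigid. In (1) this is clear. In (2) a nonpivot row is a linear combination of earlier pivot rows. In (3) a letter $(j,\gamma)$ at position $i$ equals $(i',\gamma)[w_{<i}]$, where $i'$ is the position of the $j$-th star. So Theorem \ref{A} applies with $\beta_m=m$.
\end{proof}

In particular we recover the fact \cite{SS,PS} that these categories are locally Noetherian. Let $\tau_nV$ denote the part of $V$ in degrees $\geqslant n$.

\begin{corollary}
In Theorem \ref{C}, if $n\geqslant\reg V$, then $H_s(\tau_nV)$ is concentrated in degree $n+s$ for every $s$.
\end{corollary}

\begin{proof}
Since $\reg(V/\tau_nV)\leqslant n-1$, we have $\reg(\tau_nV)\leqslant n$. Moreover $K_s(\tau_nV)$ vanishes in degrees $<n+s$.
\end{proof}

\subsection{Lower bounds}
By restriction of scalars from a residue field, it suffices to construct examples over fields.

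\begin{lemma}\label{socle}
Let $V$ be a finitely generated $\OI_d$-module over a field. If some nonzero $v\in V_t$ is killed by all morphisms $t\to t+1$, then $\reg V\geqslant t$.
\end{lemma}

\begin{proof}
The copies of $v$ give $\binom{t+s}{t}d^s$ independent cycles in $K_s(V)_{t+s}$. The space $K_{s+1}(V)_{t+s}$ has dimension $\binom{t+s}{t-1}d^{s+1}\dim V_{t-1}$, which is smaller for large $s$.
\end{proof}

\begin{proposition}\label{nobound}
For $d\geqslant2$ there are finitely generated $\FI_d$-modules and $\OI_d$-modules with $\gd=0$, $\hd_1\leqslant2$, and arbitrarily large regularity.
\end{proposition}

\begin{proof}
A graded $k[x,y]$-module becomes an $\FI_d$-module by letting the first two colors act as $x$ and $y$, and the others as zero. Take generators $e_0,\ldots,e_a$ in degree $0$ and relations $xe_i=ye_{i+1}$ for $-1\leqslant i\leqslant a$, where $e_{-1}=e_{a+1}=0$. As an $\OI_d$-module this has relations in degrees $\leqslant2$. The element $x^\alpha y^\beta e_i$ is nonzero exactly when $\beta\leqslant i\leqslant a-\alpha$. So the top degree is $a$, and Lemma \ref{socle} applies.
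\end{proof}

\section{Homological degrees of $\OI_G$-modules}

By Section 4.1, and by pulling back along $\OI_G\to\OI$ for the examples, it suffices to prove Theorem \ref{D} for $\OI$. Put
\[
L_j=2^{g-j}(r-g+1)-1\quad(0\leqslant j\leqslant g),\qquad B=L_0-1.
\]
Then $L_j\geqslant r-j\geqslant1$ and $L_{j-1}=2L_j+1$, and $B=2^j(L_j+1)-2$ is the claimed bound.

\subsection{Monomial modules and differences}
The module $P_m$ has as a basis in degree $n$ the $m$-subsets $S\subseteq[n]$. The \emph{gaps} $a_0,\ldots,a_m$ of $S$ are the sizes of the $m+1$ possibly empty intervals into which $S$ cuts its complement. For $a=(a_0,\ldots,a_m)$ put $|a|=\sum a_i$. Let $P_m^a\subseteq P_m$ be spanned by the subsets with gaps $\geqslant a$; it is generated by the subset with gaps $a$.

\begin{lemma}\label{gaps}
Let $M\subseteq P_m\otimes W$ be generated by elements $S\otimes c$ in which the gaps of $S$ are $\leqslant a$. Then $\reg M\leqslant m+|a|$.
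\end{lemma}

\begin{proof}
We have $M=\ini M$, and $M(S)$ depends only on the minimum of $a_i$ and the $i$-th gap of $S$, for $0\leqslant i\leqslant m$. Apply Lemma \ref{automaton} to \eqref{mono}, with the state counting the letters read in the $i$-th gap, up to $a_i$.
\end{proof}

Let $m\geqslant1$. Define $\partial:P_m\to P_{m-1}^{\oplus m}$ by letting its $i$-th component delete the $i$-th element of a subset. Given an $m$-subset $S\subseteq[l]$, double each of its points to obtain $[l+m]$. For $\epsilon\in\{0,1\}^m$ let $\varphi_\epsilon:[l]\to[l+m]$ choose the copies prescribed by $\epsilon$, and put
\[
\Delta_S=\sum_\epsilon(-1)^{|\epsilon|}\varphi_\epsilon.
\]
This operator kills every subset of $[l]$ that does not contain $S$, since the terms cancel in pairs.

\begin{lemma}\label{difference}
If $S$ has gaps $a$, then the kernel $Z$ of $\partial$ on $P_m^a$ is generated by $\Delta_SS$, and $\reg(\partial P_m^a)\leqslant2m-1+|a|$.
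\end{lemma}

\begin{proof}
Identify $\{u_1<\cdots<u_m\}$ with the monomial $y^u=y_1^{u_1}\cdots y_m^{u_m}$. In degree $n$, the module $P_m^a$ consists of the polynomials supported on a set $\Omega$ defined by linear inequalities. The $i$-th component of $\partial$ sets $y_i=1$. So $Z_n$ consists of those polynomials on $\Omega$ that are divisible by $\pi=\prod(1-y_i)$.

For any linear form, the part of $\pi$ of lowest weight is not a zero divisor. Hence the minimum of the form on the support of $h\pi$ is the sum of its minima on the support of $h$ and on $\{0,1\}^m$. It follows that $Z_n$ has the basis $y^u\pi$ with $u+\{0,1\}^m\subseteq\Omega$. This condition says that $u$ has gaps $\geqslant a'=a+(0,1,\ldots,1)$. Each basis element is the image of $\Delta_SS$ under an increasing map.

If $*$ is the larger symbol, then $y^u\pi$ has leading term $y^u$. Thus $\ini Z=P_m^{a'}$. Lemmas \ref{initial} and \ref{gaps} give $\reg Z\leqslant2m+|a|$ and $\reg P_m^a\leqslant m+|a|$, and the bound follows.
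\end{proof}

\subsection{The upper bound}
Let $F$ be a direct sum of modules $P_j$ with $j\leqslant g$. Call an element of $F_n$ \emph{bounded} if every $j$-subset occurring in it has all gaps $\leqslant L_j$. Elements of degree $\leqslant r$ are bounded, so the upper bound in Theorem \ref{D} is a consequence of the next result.

\begin{proposition}
Let $m\leqslant g$, let $F$ be a direct sum of modules $P_j$ with $j\leqslant m$, and let $N\subseteq F$ be generated by bounded elements. Then $\reg(F/N)\leqslant B$.
\end{proposition}

\begin{proof}
We use induction on $m$. Write $F=(P_m\otimes W)\oplus F_<$, where $F_<$ collects the summands with $j<m$. Write each bounded generator of $N$ as
\[
\rho=\sum_SS\otimes c_{\rho,S}+\rho_<,
\]
with $c_{\rho,S}\neq0$ and $\rho_<\in F_<$. Let $M$ be generated by all the terms $S\otimes c_{\rho,S}$. By Lemma \ref{gaps},
\[
\reg((P_m\otimes W)/M)\leqslant(m+1)(L_m+1)-2\leqslant B.
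\]
For $m=0$ we have $M=N$ and are done. For $m\geqslant1$ it remains to bound the regularity of $V'=(M\oplus F_<)/N$.

Let $\widetilde M=\bigoplus_{(\rho,S)}P_m^{a(S)}$, where $a(S)$ is the gap vector of $S$. Map it onto $M$ by tensoring the summand $(\rho,S)$ with $c_{\rho,S}$. The kernel is graded by subsets. At a subset with gaps $b$ it is the module of linear relations among the $c_{\rho,S}$ with $a(S)\leqslant b$. This does not change when each $b_i$ is replaced by $\min\{b_i,L_m\}$, so the kernel is generated by bounded elements.

Thus $V'=(\widetilde M\oplus F_<)/\widetilde N$, where $\widetilde N$ is generated by that kernel and by the bounded elements
\[
\widetilde\rho=\sum_SS_{(\rho,S)}+\rho_<.
\]
The subscript indicates the summand. We have $\Delta_S\widetilde\rho=\Delta_SS_{(\rho,S)}$. By Lemma \ref{difference}, $\widetilde N$ therefore contains the kernel of the map, again called $\partial$, that is $\partial$ on each summand of $\widetilde M$ and the identity on $F_<$. Consequently
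\[
V'\cong U/N',\qquad U=\partial\widetilde M\oplus F_<,\qquad N'=\partial\widetilde N.
\]
Both $U$ and $N'$ lie in a direct sum $F'$ of modules $P_j$ with $j<m$. Deleting a point merges two gaps into one of size at most $2L_m+1=L_{m-1}$. So $N'$ is generated by bounded elements, and $\reg N'\leqslant B+1$ by induction.

If $m\geqslant2$, Lemma \ref{difference} gives
\[
\reg U\leqslant2m-1+(m+1)L_m\leqslant2^m(L_m+1)-2=B.
\]
The second inequality holds because $L_m\geqslant1$ and $2^{m+1}\geqslant3m+2$. Hence $\reg V'\leqslant B$.

If $m=1$, then $B=2L_1$, and a summand of $U$ has regularity $\leqslant B$ unless $a(S)=(L_1,L_1)$. In that case $\rho$ has degree $2L_1+1$, and boundedness forces $S$ to be the only singleton occurring in $\rho$. The generator of this summand is then congruent to $-\rho_<$ modulo $N'$.

Let $U_0$ be the sum of $F_<$ and the remaining summands. Then $\reg U_0\leqslant B$ and $V'\cong U_0/(U_0\cap N')$. Now $F'=P_0\otimes W'$ for some $W'$, and its submodules are ascending chains of submodules of $W'$. The chains $U_0$ and $N'$ are constant from degree $L_0$ on, and so is their intersection. The case $m=0$ gives $\reg(U_0\cap N')\leqslant B+1$. Again $\reg V'\leqslant B$.
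\end{proof}

\subsection{Sharpness}
The construction doubles a threshold at each step, as in Savitch's theorem \cite{Sa}. For a generator $e$ of degree $j$ and a $j$-subset $S\subseteq[n]$, let $e(S)$ be the corresponding image of $e$ in degree $n$. Given generators $e,e'$ of degree $j$ and $0\leqslant i\leqslant j$, we define a finite system $\Gamma(e,e',i)$ of new generators and relations by descending induction on $j$.

For $j=g$ it consists of the relation, generated in degree $r$, that $e(S)=e'(S)$ whenever the $i$-th gap of $S$ is at least $L_g=r-g$. For $j<g$ it consists of new generators $f,f',f''$ of degree $j+1$, the systems $\Gamma(f,f',i)$ and $\Gamma(f',f'',i+1)$, and the relations
\[
e(S)=f(S\cup\{u\}),\qquad e'(S)=f''(S\cup\{u\})\qquad(u\text{ in the $i$-th gap of }S).
\]
These last relations are generated in degree $j+1$.

In a fixed degree, regard the relations as the edges of a graph. The graph of $\Gamma(e,e',i)$ is a disjoint union of graphs $\Gamma_S$ with terminals $e(S)$ and $e'(S)$. We claim that the terminals are connected if and only if the $i$-th gap of $S$ is at least $L_j$. This is clear for $j=g$.

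For $j<g$, the graph $\Gamma_S$ consists of parallel branches indexed by $u$. Each branch joins in series an edge, the graphs of the two subsystems at $S\cup\{u\}$, and another edge. By induction the terminals are connected exactly when some $u$ cuts the gap into two parts of size $\geqslant L_{j+1}$. Since $2L_{j+1}+1=L_j$, the claim follows.

Let $V$ be presented by generators $e,e'$ of degree $0$ together with $\Gamma(e,e',0)$. Then $\gd V\leqslant g$ and $\hd_1V\leqslant r$, and $V_n$ is free on the connected components of the graph. The image of $e-e'$ is nonzero in degree $B$ and zero in degree $B+1$. By Lemma \ref{socle}, $\reg V\geqslant B$. This completes the proof of Theorem \ref{D}. \qed

\section{Homological degrees of $\VI$-modules and $\FS$-modules}

In this section $(\D,k)$ is one of $(\FS,\Z)$, $(\VI,\F_p)$ and $(\VI,\Z)$. We treat the three cases together, except that the third uses the result for the second.

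\subsection{Tame modules}
Call a finitely generated module $X$ \emph{tame} if every submodule $N$ of a direct sum $X^{(I)}$ of copies of $X$ with $\gd N<\infty$ has finite regularity. Modules vanishing in large degrees are tame, if finitely generated. Note that $\reg X^{(I)}$ is finite by Theorem \ref{C}.

\begin{lemma}\label{tame}
\begin{enumerate}
\item Submodules, quotients and extensions of tame modules are tame.
\item Let $N\subseteq N'$ with $\gd N<\infty$ and $\reg N'<\infty$. If $N'/N$ is a quotient of $Y^{(I)}$ with $Y$ tame, then $\reg N<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertion on submodules is clear. Let $0\to X'\to X\to X''\to0$ be exact. If $X$ is tame and $N\subseteq X''^{(I)}$ has finite $\gd$, then so does its preimage in $X^{(I)}$. The preimage thus has finite regularity, and so does $N$. Now let $X'$ and $X''$ be tame, and let $N\subseteq X^{(I)}$ have finite $\gd$. Its image in $X''^{(I)}$ has finite regularity. Hence $N\cap X'^{(I)}$ has finite $\gd$, and therefore finite regularity.

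(2) Since $\hd_1(N'/N)<\infty$, the kernel of $Y^{(I)}\to N'/N$ has finite $\gd$, hence finite regularity. Thus $N'/N$ and $N$ have finite regularity.
\end{proof}

We shall prove that every $P_m$ is tame. The induction runs over a larger class of modules, which we now define.

\subsection{Congruences and polynomial systems}
The set $E_n$ of Section 4.1 is the free $\F_q$-vector space, respectively the free right $G$-set, on generators $x_1,\ldots,x_n$. A \emph{map} $E_n\to E_m$ means a linear, respectively equivariant, map. Morphisms $m\to n$ of $\D$ are the surjective maps $E_n\to E_m$.

Recording the images of the generators identifies the span of all maps $E_n\to E_m$ with $(kE_m)^{\otimes n}$. These spaces form a $\D$-module $R_m\supseteq P_m$ under $g^*b=b\circ g$. It is finitely generated, because for $n>|E_m|$ two generators have the same image.

An \emph{ideal} of $R_m$ will mean a graded two-sided ideal of this tensor algebra that is stable under the symmetric groups. The product of two ideals is the ideal generated by their tensor products; this product is commutative. For example, $P_m$ is an ideal. If $\fd$ is generated by a submodule $D\subseteq kE_m$, then $\fd^l$ is spanned by the pure tensors with at least $l$ factors in $D$. The usual proof of the Artin--Rees lemma carries over.

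\begin{lemma}\label{AR}
For such a $\fd$, any ideal $\fa$ and any $l$, one has $\fa\cap\fd^M\subseteq\fa\fd^l$ for all large $M$.
\end{lemma}

\begin{proof}
Take the tensor algebra on $E_m$ and one extra letter for each member $v$ of a finite generating set of $D$. Sending the extra letter to $vt$ maps it onto $\bigoplus_M\fd^Mt^M\subseteq R_m[t]$. Its ideals are submodules of the $\FI_e$-module $P_0$, where $e$ is the number of letters, so they are finitely generated. Hence $\bigoplus_M(\fa\cap\fd^M)t^M$ is generated in $t$-degrees at most some $c$. This gives $\fa\cap\fd^M\subseteq\fa\fd^{M-c}$.
\end{proof}

For $\VI$, a \emph{congruence} on $E_m$ is the partition into the cosets of a subspace. For $\FS$, it is a $G$-stable set of \emph{null} elements together with a $G$-invariant partition of the other elements. In both cases the \emph{index} $|\theta|$ of a congruence $\theta$ is its number of blocks.

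Let $\fd_\theta$ be the ideal generated by the null elements and by the differences of two elements of a block. Then $\fd_\theta+\fd_\psi=\fd_{\theta\vee\psi}$, where $\theta\vee\psi$ is the congruence generated by $\theta$ and $\psi$; anything identified with a null element becomes null. If $\theta\neq\psi$ have the same index, then $\theta\vee\psi$ has smaller index.

Congruences pull back along maps. Call $g:E_n\to E_m$ \emph{$\psi$-admissible} if its image meets every block of $\psi$ and contains every null element. Then $|g^{-1}\psi|=|\psi|$. Surjections and composites of admissible maps are admissible.

For $\FS$ put $Q_\theta^d=\fd_\theta^{d+1}$. For $\VI$, the degree $n$ part of $\fd_\theta$ is an ideal of the group algebra $k[E_m^n]$. We let $Q_\theta^d$ in degree $n$ be its $(d+1)$-st power in that algebra. In all cases $\fd_\theta^{d+1}\subseteq Q_\theta^d$. For $(\FS,\Z)$ and $(\VI,\F_p)$ we also have
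\begin{equation}\label{cofinal}
Q_\theta^d\subseteq\fd_\theta^M\quad\text{when $d$ is large relative to }M.
\end{equation}
For $\VI$ this holds because the augmentation ideal of $\F_p[E_m]$ is nilpotent. A long nonzero product of elements each supported in one tensor position must therefore involve at least $M$ positions.

\begin{definition}
A \emph{system of index $j$} consists of $k$-modules $Y_\psi$, one for each congruence $\psi$ of index $j$ on some $E_m$, with functorial homomorphisms $g^*:Y_\psi\to Y_{g^{-1}\psi}$ for $\psi$-admissible $g$. We regard it as a $\D$-module by putting $Y_m=\bigoplus_{\psi\text{ on }E_m}Y_\psi$. It is \emph{$d$-polynomial} if $\sum c_g\,g^*y=0$ whenever $y\in Y_\psi$ and $\sum c_g\,g\in Q_\psi^d$ is a combination of $\psi$-admissible maps.
\end{definition}

\begin{lemma}\label{standard}
Let $\theta$ be a congruence on $E_a$. Then $R_a/Q_\theta^d$ is a direct sum of $d$-polynomial systems $X^{(j)}$ of index $j$, for $j\leqslant|\theta|$. The component $X^{(j)}_\psi$ is spanned by the maps $b$ with $b^{-1}\theta=\psi$.
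\end{lemma}

\begin{proof}
For $\VI$, the space $Q_\theta^d$ is spanned by products $[b]\prod_{i=0}^d(1-[h_i])$, where the maps $h_i$ take values in the subspace defining $\theta$. All terms of such a product pull $\theta$ back to the same congruence, and every $g^*$ preserves this form.

For $\FS$, it is spanned by pure tensors whose factors are elements of $E_a$ or differences within a block, with at least $d+1$ factors null or differences. Again all terms give the same congruence $\psi$. Let $g$ be $\psi$-admissible. If $g$ misses a position holding a difference, then $g^*$ kills the tensor. Otherwise each of the $d+1$ distinguished positions contributes an element of $\fd_\theta$ on the positions lying over it. So $g^*$ takes the tensor into $Q_\theta^d$.

Finally, if $b^{-1}\theta=\psi$, then composition with $b$ takes $Q_\psi^d$ into $Q_\theta^d$. This proves polynomiality.
\end{proof}

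Let $(\mathrm H_j)$ be the statement that $R_a/Q_\theta^d$ is tame for all $a$, $d$ and $\theta$ with $|\theta|<j$.

\begin{lemma}\label{lower}
Assume $(\mathrm H_j)$. For $(\VI,\Z)$, assume also that all finitely generated $\VI$-modules over $\F_p$ are tame. Let $\psi,\theta_1,\ldots,\theta_t$ be congruences on $E_m$ with $|\psi\vee\theta_i|<j$ for all $i$. Then for every $l\geqslant1$, the quotient $Y$ of $P_m$ by the $\D$-submodule generated by
\[
P_m\fd_\psi^l+P_m\fd_{\theta_1}^l\cdots\fd_{\theta_t}^l
\]
is tame.
\end{lemma}

\begin{proof}
If $t=0$ then $Y=0$, so let $t\geqslant1$. Put $\fe_i=\fd_\psi+\fd_{\theta_i}$, so that $\fe_i^{2l}\subseteq\fd_\psi^l+\fd_{\theta_i}^l$. Applying Lemma \ref{AR} successively for $i=1,\ldots,t$, we find $M$ with
\[
P_m\cap\fe_1^M\cap\cdots\cap\fe_t^M\subseteq P_m\fe_1^{2l}\cdots\fe_t^{2l}\subseteq P_m\fd_\psi^l+P_m\fd_{\theta_1}^l\cdots\fd_{\theta_t}^l.
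\]
When \eqref{cofinal} holds, $Y$ is therefore a subquotient of $\bigoplus_iR_m/Q^d_{\psi\vee\theta_i}$ for some $d$, and is tame.

There remains the case $(\VI,\Z)$. We use two results on a finitely generated $\VI$-module $V$ over a field of characteristic different from $p$.
\begin{enumerate}
\item[(a)] One has $\hd_s(V)\leqslant\gd(V)+\hd_1(V)+s-1$ for $s\geqslant1$ \cite[Theorem 1.1]{GLv}.
\item[(b)] In characteristic $0$, there is a map from $V$ to a finite direct sum of modules $P_i$ that is injective in large degrees. This is \cite[Theorem 4.34]{N}, since semi-induced modules are projective in characteristic $0$; see also \cite[Section 4]{GLv}.
\end{enumerate}
A module presented in bounded degrees is a filtered colimit of finitely generated modules presented in the same degrees. So by (a), over $\F_\ell$ with $\ell\neq p$ every module with finite $\gd$ and $\hd_1$ has finite regularity. Applying this to $X^{(I)}/N$ shows that finitely generated modules over $\F_\ell$ are tame. With our assumption and Lemma \ref{tame}, every finitely generated module killed by a nonzero integer is tame.

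Over $\F_p$, the dimension of $(R_m/Q_\theta^d)_n$ is at most $|\theta|^n$ times a polynomial in $n$. The first paragraph, applied to $Y/pY$, thus gives
\[
\dim(Y\otimes\Q)_n\leqslant\dim(Y/pY)_n=o(j^n).
\]
On the other hand, a nonzero submodule of $P_i\otimes\Q$ has dimension at least a constant times $q^{in}$ for large $n$. To see this, restrict to the word subcategory and project to a summand in which the image is nonzero. The initial module of that image contains all words with $i$ stars that extend some fixed one.

So only the $P_i$ with $q^i<j$ are needed in (b) for $Y\otimes\Q$. Over $\Z$ these $P_i$ are tame, by $(\mathrm H_j)$ for the congruence with singleton blocks. Clearing denominators gives a map from $Y$ to a finite sum of them. Its kernel is an extension of a module vanishing in large degrees by a module killed by a nonzero integer. Hence $Y$ is tame.
\end{proof}

\subsection{Large congruences}
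Fix $d$ and $r\geqslant1$. For $\VI$, call a congruence on $E_n$ \emph{large} if $n\geqslant(d+2)r$. For $\FS$, call it large if each block meets at least $(d+1)r$ of the orbits $x_iG$. Largeness is preserved by pullback along surjections. For a system $Y$, let $Y^\flat$ be the $\D$-submodule formed by the $Y_\psi$ with $\psi$ large. The functor $Y\mapsto Y^\flat$ is exact.

\begin{lemma}\label{large}
Let $Y$ be any $d$-polynomial system of index $j$.
\begin{enumerate}
\item The module $Y^\flat$ has finite regularity.
\item Let $y\in Y_\psi$, with $\psi$ on $E_m$ and $m\leqslant r$. If $g$ is $\psi$-admissible and $g^{-1}\psi$ is large, then $g^*y$ lies in the $\D$-submodule generated by $y$.
\item If $Y$ is finitely generated as a $\D$-module and the assumptions on tameness in Lemma \ref{lower} hold, then $Y/Y^\flat$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi$ be a congruence on $E_n$ with $Y_\psi\neq0$. At most $d$ of the generators $x_i$ are null, since otherwise the identity map lies in $Q_\psi^d$. For $S\subseteq[n]$ let $E_S$ be generated by the $x_i$ with $i\in S$. Choose $S_0$ of size $\leqslant d+j$ such that $E_{S_0}$ contains the null elements and meets every block. For $i\notin S_0$ choose $x_i'\in E_{S_0}$ in the block of $x_i$.

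In the identity map $x_1\otimes\cdots\otimes x_n$, substitute $x_i=x_i'+(x_i-x_i')$ in $kE_n$ for each $i\notin S_0$, and expand. All maps that occur fix $E_{S_0}$, so they are admissible. Modulo $\fd_\psi^{d+1}$, we obtain a combination of maps that factor as admissible maps $E_n\to E_S\to E_n$ with $|S|\leqslant2d+j$. Thus $Y$ is generated, as a system, by components $Y_\psi$ with $\psi$ on $E_m$ and $m\leqslant2d+j$.

For each of these finitely many $\psi$, let $F^\psi$ be the subsystem of $R_m/Q_\psi^d$ spanned by the $\psi$-admissible maps. By polynomiality, each $y\in Y_\psi$ defines a morphism $F^\psi\to Y$, $g\mapsto g^*y$. So $Y$ is a quotient of a direct sum of the $F^\psi$. The kernel is again $d$-polynomial, so $Y$ has a resolution by such direct sums. Each $(F^\psi)^\flat$ is a finitely generated $\D$-module and has finite regularity by Theorem \ref{C}. Applying $\flat$ to the resolution proves (1).

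(2) It suffices to find surjections $g_S$, for $\emptyset\neq S\subseteq\{0,\ldots,d\}$, such that $\sum_S(-1)^{|S|}g_S\in Q_\psi^d$, where $g_\emptyset=g$.

For $\VI$, let $L$ be the subspace defining $\psi$. Since $\dim\ker g\geqslant(d+1)r$, there are independent subspaces $C_0,\ldots,C_d$ of $\ker g$ of dimension $\dim L$. Choose $h_i:E_n\to L$ with $h_i(C_i)=L$ and $h_i(C_{i'})=0$ for $i'\neq i$. Take $g_S=g+\sum_{i\in S}h_i$. For $S\neq\emptyset$ its image contains $L$ and maps onto $E_m/L$.

For $\FS$, largeness allows us to choose distinct positions $u(l,i)\in[n]$, one for each non-null generator $x_l$ of $E_m$ and each $0\leqslant i\leqslant d$, such that the block of $g(x_{u(l,i)})$ meets $x_lG$. Obtain $g_S$ from $g$ by replacing this value, for all $l$ and all $i\in S$, with a fixed element of $x_lG$ in the same block. Then $g_S$ is surjective for $S\neq\emptyset$. Up to a permutation of positions, the alternating sum is a tensor product in which $d+1$ factors lie in $\fd_\psi$.

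(3) For $\VI$ the quotient vanishes in large degrees. For $\FS$, let $y\in Y_\psi$ be one of finitely many generators, with $\psi$ on $E_m$. For each $G$-orbit $O$ of blocks of $\psi$, let $\theta_O$ be the congruence whose null elements are those in the blocks of $O$ and whose blocks are singletons. Then $|\psi\vee\theta_O|<j$. The element $y$ is killed by $P_m\fd_\psi^{d+1}$, and is sent into $Y^\flat$ by $P_m\prod_O\fd_{\theta_O}^{(d+1)r}$. Apply Lemmas \ref{lower} and \ref{tame}.
\end{proof}

\subsection{The uniform bound}

\begin{proposition}\label{alltame}
Every finitely generated $\D$-module is tame.
\end{proposition}

\begin{proof}
We treat $(\VI,\F_p)$ before $(\VI,\Z)$. Since $Q_\theta^d=0$ for the congruence with singleton blocks and no null elements, it suffices to prove $(\mathrm H_j)$ for all $j$. The statement $(\mathrm H_0)$ is empty. Assume $(\mathrm H_j)$, and let $X=X^{(j)}$ be a summand as in Lemma \ref{standard}. The summands of smaller index are handled by the earlier steps of the induction, so we need only show that $X$ is tame.

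Let $N\subseteq X^{(I)}$ be generated in degrees $\leqslant r$, where $r\geqslant1$. Decompose each $\rho\in N_m$ with $m\leqslant r$ as $\sum_\psi\rho_\psi$. Let $N'$ be the $\D$-submodule generated by all the $\rho_\psi$, and let $N''$ be the subsystem that they generate. By Lemma \ref{large}(2),
\[
N'\cap(X^\flat)^{(I)}=(N'')^\flat,
\]
which has finite regularity by Lemma \ref{large}(1). The quotient $N'/(N'')^\flat$ is generated in degrees $\leqslant r$ and embeds in $(X/X^\flat)^{(I)}$. It has finite regularity by Lemma \ref{large}(3). Hence $\reg N'<\infty$.

The element $\rho_\psi$ is killed by $P_m\fd_\psi^{d+1}$. The ideal $P_m\prod_\theta\fd_\theta^{d+1}$, where $\theta$ runs over the other congruences of index $j$ on $E_m$, kills $\rho-\rho_\psi$. It therefore sends $\rho_\psi$ into $N$. Since $|\psi\vee\theta|<j$, Lemma \ref{lower} shows that the image of $\rho_\psi$ in $N'/N$ generates a quotient of a tame module. This tame module depends only on $\psi$ and $d$, and there are finitely many $\psi$ with $m\leqslant r$. Lemma \ref{tame}(2) now gives $\reg N<\infty$.
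\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Suppose that there are modules $V^1,V^2,\ldots$, over arbitrary commutative rings, with $\gd V^i\leqslant g$, $\hd_1V^i\leqslant r$ and unbounded regularity. Restrict scalars to $\Z$, which does not change homology, and let $V=\bigoplus_iV^i$. Then $V=X^{(I)}/N$, with $X=P_0\oplus\cdots\oplus P_g$ and $\gd N\leqslant\max\{g,r\}$. By Proposition \ref{alltame}, $N$ and hence $V$ have finite regularity. This contradicts $\reg V=\sup_i\reg V^i$.
\end{proof}

\begin{corollary}
Over any commutative ring, the $\VI$-modules presented in finite degrees form an abelian category, and so do the $\FS$-modules presented in finite degrees.
\end{corollary}

\begin{proof}
By Theorem \ref{E} these are the modules of finite regularity. The cokernel of a map between two of them is presented in finite degrees, so it has finite regularity. The same then holds for the image and the kernel.
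\end{proof}

\end{document}
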